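# The number of hamiltonian cycles in fullerene graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardoš and Mockovčiaková asked whether all fullerene graphs have exponentially many hamiltonian cycles. We prove that they do. We also determine the growth rate: a fullerene with $n$ vertices and diameter $o(n)$ has $(3^{3/4}/2)^{n+o(n)}$ hamiltonian cycles. The constant is the one predicted by the Bethe ansatz for hamiltonian walks on the hexagonal lattice, and we derive it rigorously.

## 1. Introduction

A *fullerene* is a cubic $3$-connected plane graph whose faces are pentagons and hexagons. Throughout, $G$ is a fullerene with $n$ vertices, $\operatorname{ham}(G)$ is the number of its hamiltonian cycles, $T$ is the dual triangulation, and $D$ is the diameter of $T$. Thus $T$ has $n$ faces and twelve vertices of degree $5$, called *$5$-vertices*. A cycle of $T$ with vertices on both sides has length at least $5$ (Došlić [4]). Implied constants are absolute.

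A *pairing* of a triangulated region is a set $M$ of edges containing exactly one edge of every face. The pairings of $T$ are dual to the perfect matchings of $G$. They are also the sets of monochromatic edges of the red-blue colourings of $V(T)$ without a monochromatic face. The faces of $T$, joined across the edges outside $M$, form closed *strips*. These are the cycles of a $2$-factor of $G$, and each face of the plane graph $(V(T),M)$ contains one of them. So there are $r(M)+1$ strips, where $r(M)$ is the cycle rank of $M$. In particular, hamiltonian cycles of $G$ correspond to acyclic pairings of $T$, that is, to partitions of $V(T)$ into two induced trees.

Barnette conjectured that a cubic $3$-connected plane graph is hamiltonian if no face has more than six edges. Florek [6] constructed the required induced tree when some face has no hexagonal neighbour, and Kardoš [8] proved the whole conjecture with the help of a computer. Much less is known about the number of hamiltonian cycles. Kutnar and Marušič [10] found at least $2^{\lfloor n/20\rfloor}$ of them in every fullerene with a nontrivial cyclic $5$-edge-cut. Kardoš and Mockovčiaková [9] found $2^k$ in every leapfrog fullerene with $12k-6$ vertices, and asked whether an exponential bound holds for all fullerenes.

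For the hexagonal lattice, Suzuki [15] and Batchelor, Suzuki and Yung [1] obtained the growth constant
$$\mu=\frac{3^{3/4}}2=1.13975\ldots$$
by the nested Bethe ansatz. That calculation makes assumptions about the roots belonging to the largest eigenvalue.

We prove the following (Theorem 5.1).

> *There is $c>1$ such that $\operatorname{ham}(G)\ge c^n$ for every fullerene. If $D=o(n)$, then $\operatorname{ham}(G)=\mu^{n+o(n)}$.*

The condition $D=o(n)$ excludes only nanotubes of bounded circumference, for which the rate can be different [13]. Kardoš's theorem is used only to cover finitely many fullerenes.

In Section 2 we turn pairings with few cycles into acyclic ones. This needs a parity condition, which is arranged in Section 3. Sections 4 and 5 treat fullerenes of small diameter and nanotubes. The constant $\mu$ is computed in Section 6, independently of the other sections.

Barnette's conjecture on cubic bipartite plane graphs has recently been proved [12]. The methods of that proof are not used here.

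## 2. Removing cycles from a pairing

The flips below are the exchanges on resonant hexagons used in [8, 9]. We use them to move a cycle across $T$, in the spirit of the recolouring argument of Bollobás and Manvel [3].

**Definition 2.1.** Let $M$ be a pairing of $T$. Every vertex meets at most three edges of $M$. If $x$ meets three, then it has six neighbours, of alternating colours. Changing the colour of $x$ then gives another pairing. We call this a *flip*. If none of the three edges is a bridge of $M$, then $x$ is a *junction*.

A *stem* of a cycle $C$ of $M$ is an edge of $M\setminus C$ with an end on $C$. The cycle $C$ is an *absorber* if each of its two open sides either contains two stems or meets no cycle of $M$.

**Lemma 2.1.**

1. *Flipping a junction lowers $r$ by $2$.*
2. *Let $x$ lie on a cycle of $M$, let $xy$ be a bridge of $M$, and let $xyp$, $xyq$ be faces of $T$. Flipping $x$ preserves $r$, and afterwards the path $pxq$ lies on a cycle.*

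*Proof.* Deleting the edges at $x$ lowers $r$ by $2$ in case (1) and by $1$ in case (2). Consider the three neighbours of $x$ of the other colour. In case (1), any two are separated by a cycle through $x$, so they lie in three components of $M$. In case (2), the faces $xyp$ and $xyq$ lie in one strip, whose boundary joins $p$ to $q$ in $M$. The third neighbour is separated from them by the given cycle. ∎

**Lemma 2.2.** *Let $C$ be an absorber, and let $A\ne C$ be a cycle of $M$ at distance at most $1$ from $C$. Then $r$ can be lowered by $2$ with at most three flips. Each is made within distance $1$ of $C$, at a vertex lying on a cycle.*

*Proof.* We may assume that $C$ contains no junction. Then its stems are bridges, and $A$ lies in an open side of $C$. That side contains two stems.

Suppose that $A$ has the colour of $C$. Then some stem ends at a vertex $y\in A$. Flip $y$. By Lemma 2.1(2), $r$ is unchanged and $y$ lies on a cycle of the other colour. The second stem remains. So we may assume that $A$ and $C$ have different colours, and that $C$ has a stem on the side of $A$.

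Follow the strip through an edge joining $A$ to $C$. As long as the edges of $M$ that we pass belong to $A\cup C$, the edges that we cross join $A$ to $C$. Because of the stem, this cannot continue all round $C$. Hence there is a face $xpy$ such that $x$ lies on one of the two cycles, $p$ lies on the other, and $xy\in M\setminus(A\cup C)$.

If $xy$ is not a bridge, then $x$ is a junction. Otherwise flip $x$. By Lemma 2.1(2), $p$ becomes a junction. In both cases Lemma 2.1(1) finishes the proof. ∎

**Theorem 2.1.** *Let $\mathcal M$ be a family of pairings of $T$. Suppose that for every $M\in\mathcal M$ the number $r(M)$ is even and at most $2k$, and that $M$ has $r(M)/2$ absorbers at mutual distance at least $3$. Then at least $|\mathcal M|\,n^{-8k}$ acyclic pairings can be obtained from members of $\mathcal M$ by flips.*

*Proof.* Let $r(M)=2j>0$, and mark $j$ absorbers at mutual distance at least $3$. It suffices to produce a pairing $M'$ with $r(M')=2j-2$, retaining $j-1$ marked absorbers, such that $M$ is determined by $M'$ and one of $n^7$ labels.

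A flip at a vertex lying on a cycle preserves every absorber at distance at least $2$. So we can finish by Lemma 2.1(1) as soon as there is a junction. We can finish by Lemma 2.2 as soon as an unmarked cycle is within distance $1$ of a marked one.

Suppose that neither happens. Then $M$ has exactly $2j$ cycles, and they are disjoint. Some face of $M$ borders both a marked cycle $C$ and an unmarked cycle $A$. Let $R$ be its strip, and let $Y$ be the strip on the other side of $A$. Fix a triangle $\sigma\in Y$ and a triangle $\tau\in R$ with an edge on $C$.

The strip $R$ runs along $A$. At each stem $xy$ on this side, with $x\in A$, it makes an excursion round the branch hanging at $y$, from one triangle at $xy$ to the other. Call this excursion the *tail* of $x$. The tails are disjoint. Since $\tau$ has no vertex on $A$, it lies in the tail of exactly one $x$.

Flip $x$. The tail closes up into a strip, and the rest of $R$ merges with $Y$. These two strips are separated by a new cycle through $x$. All marked absorbers survive. If we still cannot finish, repeat the step with the new cycle and the same $\tau$. The strip containing $\tau$ becomes shorter each time, so we finish after $t<n$ steps.

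Every step except possibly the last results in a pairing without junctions. In that pairing exactly one cycle separates $\sigma$ from $\tau$. The flipped vertex lies on this cycle, and its tail is the previous strip $Y$. It is therefore recognised as the vertex whose tail contains $\sigma$. Thus $M$ is determined by $M'$, $\sigma$, $\tau$, $t$ and the last at most four flips. ∎

## 3. Collars and parity

Theorem 2.1 requires $r(M)$ to be even. We show how to change this parity inside an annulus, using the height functions of Thurston [16].

**Definition 3.1.** Suppose that the faces of a region are properly coloured black and white. Direct every edge so that black is on its left. A *form* assigns a real number to each directed edge, with sum zero round every face. In a sum along a walk, edges traversed backwards are counted with a minus sign. A pairing $M$ defines the form $\omega_M$, equal to $-2$ on $M$ and to $1$ elsewhere. A function $f$ on the vertices defines the form $df(uv)=f(v)-f(u)$.

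A *collar* is a closed annulus $\Omega\subset T$ without $5$-vertices, bounded by disjoint cycles $Z_1,Z_2$, with an even number of $5$-vertices on each side. Its faces can be properly $2$-coloured. The discs beyond $Z_1$ and $Z_2$ are *inner* and *outer*. The *period* $\psi$ of a form, or of a pairing, is its sum round $Z_1$. Flips do not change the period. A period is *good* if $\psi\equiv k+2\pmod 4$, where $k$ is the number of inner $5$-vertices.

The first congruence below is a version of the parity formula in [8].

**Lemma 3.1.** *Let $M$ be a pairing of $T$ with $q$ red $5$-vertices, $q_1$ of them inner. Then*
$$2(r(M)+1)\equiv n+q,\qquad \psi\equiv 2q_1\pmod 4 .$$

*Proof.* Let there be $v$ red vertices and $e$ red edges. The red faces of $G$ form a planar surface with $r+1$ boundary curves and Euler characteristic $v-e$. Hence $v-e\equiv r+1\pmod2$. Counting bichromatic edges gives $n=6v-q-2e$, and the first congruence follows.

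Let $Z_1$ have length $\ell$, with $b_+$ forward and $b_-$ backward bichromatic edges. Their total number $b$ is even. The inner disc has $F\equiv\ell\pmod 2$ faces and $F+b/2$ bichromatic edges. The latter number has the parity of the sum of the degrees of the red vertices in the disc.

A vertex of $Z_1$ has odd degree in the disc exactly when it meets one forward and one backward edge of $Z_1$. So $\ell+b/2\equiv q_1+b_+\pmod2$. On the other hand, $\psi\equiv b_+-b_-+2\ell\pmod4$. These two relations give the second congruence. ∎

Since $\omega_M\equiv1\pmod3$, the periods of all pairings of $T$ lie in one even residue class modulo $6$.

**Lemma 3.2.** *Let $M,M'$ be pairings of $T$, and let $\psi$ be a number in this class lying between their periods. Then the union of $\Omega$ with either disc has a pairing of period $\psi$ which agrees with $M$ wherever $M$ and $M'$ agree.*

*Proof.* In that union, the dual of $M\triangle M'$ consists of cycles and of paths with both ends on the boundary. Exchanging $M$ for $M'$ along one of them changes the period by $0$ or $\pm6$. ∎

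**Lemma 3.3.** *Let $M_1,M_2$ be pairings of $\Omega$, and let $\theta$ be a form with $|\theta|\le 2/3$, all of period $\psi$. Suppose that the sums of $\omega_{M_i}-\theta$ along subpaths of $Z_i$ have absolute value at most $b$, and that $\operatorname{dist}(Z_1,Z_2)\ge6b+9$. Then some pairing of $\Omega$ agrees with $M_i$ on $Z_i$ for $i=1,2$.*

*If, moreover, $M_1$ extends over the inner disc, $M_2$ extends over the outer disc, and $\psi$ is good, then the resulting pairing of $T$ can be chosen with $r$ even.*

*Proof.* Write $\omega_{M_i}-\theta=df_i$, with $f_1\equiv f_2\pmod3$. For two consecutive multiples of $3$ added to $f_2$, we have $|f_1(u)-f_2(v)|\le2b+3$ for all $u\in Z_1$, $v\in Z_2$. Fix either choice.

Give each directed edge $e$ the length $1-\theta(e)\ge1/3$. Let $\delta$ be the directed distance in $\Omega$, and put
$$f(v)=\min\{f_i(u)+\delta(u,v): i=1,2,\ u\in Z_i\}.$$
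Since $df_i\le1-\theta$ and the two cycles are far apart, $f=f_i$ on $Z_i$. Also $f\equiv f_1\pmod 3$. So the values of $df+\theta$ are integers, at most $1$ and congruent to $1$ modulo $3$. On each face they must be $1,1,-2$. This is the required pairing.

For the two choices, the sums along a path from $Z_1$ to $Z_2$ differ by $3$. Hence the two colourings can be taken equal on the outer disc and opposite on the inner disc. Their values of $q$ differ by $k-2q_1\equiv k-\psi\equiv2\pmod4$. By Lemma 3.1, one of them has $r$ even. ∎

## 4. Hamiltonian cycles in fullerenes of small diameter

A *$K$-triangle* is an equilateral triangle of side $K$ in the triangular lattice. It has $K^2$ faces. Let $a_K$ be the number of its acyclic pairings. In Theorem 6.1 we shall show that
$$\mu^{K^2}\le a_K\le\mu^{K^2}K^{O(K)}\qquad(K\ge2).\tag{4.1}$$

With equilateral faces, $T$ is a surface of nonnegative curvature. By Bishop's comparison, the points at Euclidean distance between $\rho$ and $\rho'$ from a given point have area at most $\pi(\rho'^2-\rho^2)$. In particular $n=O(D^2)$. Put
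$$K=\lceil\sqrt{n/D}\,\rceil.$$
The $O(K)$-neighbourhood of a Euclidean sphere has $O(KD)$ vertices. So does that of a connected set of $O(D)$ vertices, since it is covered by $O(D/K)$ balls of radius $O(K)$.

**Lemma 4.1.** *Let a cycle of length $\ell$ bound a disc in $T$ with $k\le6$ interior $5$-vertices.*

1. *If $k\le5$, all vertices of the disc are within distance $\ell$ of the cycle.*
2. *The disc has at most $3\ell(D+1)$ faces.*
3. *If $k=6$, these six vertices are interior to a subdisc with $O(\ell^2)$ faces and boundary length at most $\ell$.*

*Proof.* We may assume that there is an interior vertex. Let $n_i$ faces have exactly $i$ vertices on the cycle, and let the disc contain $c$ chords. Euler's formula and a count of edges give
$$n_1+2n_2+3n_3=3\ell-(6-k),\qquad n_2+3n_3=\ell+2c,\qquad n_3\le c.$$
Hence $n_1\le\ell-(6-k)$. Remove the at most $3\ell$ faces meeting the cycle. The remaining faces form discs of total boundary length at most $n_1$. Iterating gives (1) and (2), and shows that a disc with $k\le5$ has $O(\ell^2)$ faces. For (3), take the last disc in this process with all six vertices in its interior. ∎

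**Definition 4.1.** A *$W$-collar* is a collar with $O(D)$ faces, with $5$-vertices on both sides, and without noncontractible cycles shorter than $24$, which has the following property. For some path $\gamma$ of length at most $D$ and some $j\ge W$, all vertices of $Z_1$ are at distance $j$ from $\gamma$, and all vertices of $Z_2$ are at distance $j+W$.

Below, $W\ge30$ will be an absolute constant. Recall that a minimal separating set in a triangulation is a cycle. So a vertex farther than $j$ from $\gamma$ is separated from $\gamma$ by a cycle of vertices at distance $j$.

**Lemma 4.2.** *If $n/D$ is large enough, then $T$ has a $W$-collar.*

*Proof.* By Lemma 4.1(2), a cycle of bounded length $\ell$ has a side with at most five $5$-vertices. By Lemma 4.1(1), this side is *shallow*: it lies within distance $\ell$ of the cycle.

Choose $R\in[W,100^{66}W]$ so that no distance between $5$-vertices lies in $(R,100R]$. The $5$-vertices then fall into clusters of diameter at most $R$. No cluster has more than six members. Otherwise a cycle of bounded length would separate it from a very distant vertex, contrary to Lemma 4.1(1).

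If some cluster has even size, let $\gamma$ be one of its vertices. Otherwise let $\gamma$ be a shortest path joining two different clusters. In both cases a positive even number of $5$-vertices are within distance $R$ of $\gamma$. The others, of which there is at least one, are farther than $50R$. Let $z$ be one of them. Choose $Z_1,Z_2$ at distances $2R$ and $2R+W$ from $\gamma$, separating $\gamma$ from $z$.

Join each vertex of $Z_2$ to $\gamma$ by a shortest path. As $\gamma$ is itself a shortest path, this expresses $Z_2$ as a sum modulo $2$ of cycles of length at most $12R+2$, lying within distance $3R$ of $\gamma$. Each has a shallow side. So none separates two vertices farther than $16R$ from $\gamma$, and neither does $Z_2$.

Thus the annulus between $Z_1$ and $Z_2$ lies within distance $16R$ of $\gamma$, and is a collar with $O(D)$ faces. A noncontractible cycle in it shorter than $24$ would have no shallow side. ∎

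**Lemma 4.3.** *There is an absolute constant $W$ with the following property. If $n/D$ is large enough and $\Omega$ is a $W$-collar, then for some good $\psi$ with $|\psi|\le6$ there are at least $\mu^n\exp(-O(\sqrt{nD}\log n))$ acyclic pairings of $T$ with period $\psi$.*

*Proof.* **Two pairings of the lattice.** The *type* of an acyclic pairing of a $K$-triangle consists of its boundary edges and the noncrossing partition of the boundary vertices into components. There are at most $8^{3K}$ types. Take a pairing of the most frequent type, and extend it over the lattice by reflections in the sides of the triangle. Reflections in lattice lines preserve the directions of the edges. So the resulting pairing $P_0$ has $\omega_{P_0}=d\eta_0$ with $|\eta_0|\le2K$.

For the second pairing, take the proper $3$-colouring of the lattice. Identify one class with $\mathbb Z^2$, so that the vertices $b(x,y)$ of a second class are adjacent to $(x,y)$, $(x+1,y)$ and $(x,y+1)$. Colour $\mathbb Z^2$ blue and the third class red. Any colouring of the vertices $b(x,y)$ gives a pairing whose form is $d\eta_1$ with $|\eta_1|\le3$. Colour $b(x,y)$ blue exactly when $y$ is even. Then reverse the colours at $(x,y)\equiv(0,0)$ and $(5,-1)$ modulo $10$. Call the result $P_1$.

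Before the reversals, the blue components are infinite trees, one for each even $y$. The reversals cut every fifth tree into isolated vertices and finite pieces. They attach each piece to the tree below, creating one hexagon. A red cycle can enclose only isolated blue vertices, so it is the hexagon round one of them. Hence all cycles of $P_1$ are hexagons round single vertices. They have positive density and mutual distance at least $3$. Each has three outer stems, at its vertices $b(x,y)$, and so is an absorber.

**A fractional pairing of $T$.** Let $S$ be a tree consisting of $\gamma$ and of shortest paths from the $5$-vertices to $\gamma$. Cut $T$ along $S$. The resulting disc maps to the lattice by a local isomorphism. Pull back the directions of edges, $\eta_0$, $\eta_1$ and the grid of $K$-triangles.

Let $B$ consist of the vertices within distance $20$ of $\Omega$ together with those in a Euclidean ball. Choose its radius so that $C_1KD\le|B|\le2C_1KD$, where $C_1$ is a large constant. For $v\in B$ let $\eta(v)$ be $\eta_1(v)$ truncated to $[-\rho,\rho]$, where
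$$\rho=\max\{0,\operatorname{dist}(v,S\cup B^c)-10\}.$$
For $v\notin B$ do the same with $\eta_0$ and $S\cup B$. Truncation preserves the inequality $d\eta\le1$. So $\xi=(1-d\eta)/3$ is nonnegative and has sum $1$ on every face. It equals $1/3$ near $S$.

Call a vertex *exceptional* if it is within distance $4K$ of $S$, of $\Omega$ or of the bounding sphere. There are $O(KD)$ such vertices, with a constant independent of $C_1$. Away from them, $\xi$ is the indicator function of $P_1$ in $B$ and of $P_0$ outside $B$.

Edmonds' theorem [5], in dual terms, says that a nonnegative function with sum $1$ on every face is a convex combination of pairings if it has sum at least $1$ on every odd cycle. An odd cycle meeting $S$ is a face or has five edges of weight $1/3$. For an odd cycle avoiding $S$, the signed sum of $3\xi$ equals the number of forward edges minus the number of backward edges. This is an odd multiple of $3$. So the condition holds.

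**Parity.** The form $1-3\xi$ has period $0$, since $\eta$ vanishes wherever $Z_1$ meets $S$. Take a closed walk in $G$ that goes round an inner pentagon, follows a path along the faces dual to $S$, goes round an outer pentagon and returns by the same path. Add $+\varepsilon$ and $-\varepsilon$ to $\xi$ alternately along this walk. For small $|\varepsilon|$, Edmonds' condition persists. The path crosses $Z_1$ an odd number of times, so the period changes by an odd multiple of $6\varepsilon$.

Hence there are pairings of positive and of negative period which agree with $\xi$ wherever $\xi$ is integral. Between their periods lies a good $\psi$ of the right class with $|\psi|\le6$. Let $M_1,M_2$ be given by Lemma 3.2.

The tree $S$ has at most twelve vertices at each positive distance from $\gamma$. So $\xi$ is nonintegral on only $O(1)$ edges of $Z_i$. Since $|\eta|\le3$ there, the sums of $\omega_{M_i}$ along subpaths of $Z_i$ are bounded independently of $W$.

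Cut $\Omega$ along a shortest path from $Z_1$ to $Z_2$. Its two copies are at distance at least $12$, since noncontractible cycles have length at least $24$. Let $\varphi$ be the distance from one copy, truncated at $12$, and put $\theta=\pm\psi\,d\varphi/12$, with period $\psi$. For large $W$, Lemma 3.3 gives a pairing $M$ of $T$ with $r(M)$ even. It agrees with $P_0$ or $P_1$ away from the exceptional vertices.

**Counting.** Outside $B$ there are $(n-O(KD))/K^2$ triangles of the grid without exceptional vertices. In each of them, replace $M$ by any acyclic pairing of the same type. This does not change $r$. By (4.1) we obtain at least $\mu^ne^{-O(KD)}$ pairings.

Delete the exceptional vertices and the boundaries of these triangles. This removes $O(KD)$ vertices, with a constant independent of $C_1$, and only hexagons of $P_1$ remain as cycles. For large $C_1$ these absorbers therefore number at least $r/2$. Also $r=O(KD)$. Theorem 2.1 completes the proof. ∎

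**Theorem 4.1.** *If $n/D$ is large enough, then*
$$-O(\sqrt{nD}\,\log n)\le\log\operatorname{ham}(G)-n\log\mu\le O\big(\sqrt{nD}\,\log(n/D)\big).$$

*Proof.* The lower bound follows from Lemmas 4.2 and 4.3. The grid used above divides all but $O(KD)$ faces into $K$-triangles. Hence $\operatorname{ham}(G)\le a_K^{n/K^2}3^{O(KD)}$, and (4.1) gives the upper bound. ∎

## 5. Hamiltonian cycles in nanotubes

**Definition 5.1.** Let $e_1,e_2$ be unit lattice vectors at an angle of $60^\circ$, and let $l\ge m\ge0$. The *$(l,m)$-tube* is the triangular lattice modulo $le_1+me_2$. Its *width* is $w=l+m$. A cycle with $l$ steps $e_1$ and $m$ steps $e_2$, together with its translates by multiples of $e_1-e_2$, divides the tube into *layers* of $2w$ faces.

**Lemma 5.1.** *Suppose that a cycle of length $\ell$ has six $5$-vertices on each side, and that $n/\ell^3$ is large enough. Then $T$ consists of consecutive layers of a tube of width $w\le\ell$ and of two caps. Each cap has $O(w^3)$ faces and six interior $5$-vertices.*

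*Proof.* Remove the two discs given by Lemma 4.1(3), and develop the remaining annulus into the lattice. Six $5$-vertices have total curvature $2\pi$, so the holonomy is a translation, of graph length $w\le\ell$. Map the annulus to the quotient by this translation.

The number of preimages of a face vanishes far away and changes only across the images of the boundary cycles. It is therefore at most $2\ell$. If the translation were zero, we would have $n=O(\ell^3)$. So the quotient is a tube. Each boundary image winds round it once, and the faces between the two images have exactly one preimage. This proves the claim with caps of $O(\ell^3)$ faces. Now repeat the argument with a cycle of length $w$. ∎

**Lemma 5.2.** *There is a constant $C_2$ such that every tube of width $w\ge6$ has pairings of the following kinds, all with the same period $\psi\in\{0,\pm4\}$:*

1. *acyclic pairings, with at least $2^{\lfloor\Lambda/(C_2w)\rfloor}$ different restrictions to $\Lambda$ consecutive layers;*
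2. *a pairing whose cycles are absorbers at mutual distance at least $3$, such that any $C_2w$ consecutive layers contain one.*

*Proof.* Choose a lattice direction as vertical. Write the vertices as $(i,y)$ with $i\equiv y\pmod2$, the neighbours being $(i,y\pm2)$ and $(i\pm1,y\pm1)$. The tube is the quotient by a vector $(N,H)$. According to the direction chosen, this is $(l,l+2m)$, $(m,2l+m)$ or $(l+m,l-m)$.

*Case (i): $l=m$.* For (1), use the vertices $b(x,y)$ of Lemma 4.3, now with $x\in\mathbb Z_l$. Choose numbers $x_j$ arbitrarily. Colour blue exactly the vertices $b(x,2j)$ with $x\ne x_j$ and the vertices $b(x_j,2j+1)$. All blue vertices together induce a tree running to both ends of the tube. So there is no red cycle either.

For (2), take $(N,H)=(2l,0)$ and colour $(i,y)$ by the parity of $i+\lfloor y/20\rfloor$. The only monochromatic cycles are the zigzags with $y\in\{20j-1,20j\}$. Each has $l$ stems on both sides. Both constructions have period $0$.

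*Case (ii): $l>m$.* Choose signs $\epsilon_i$, $i\in\mathbb Z_N$, with sum $E$. The edges from $(i,y)$ to $(i+1,y+\epsilon_i)$ form a pairing. For $H>E$ it consists of $k=(H-E)/2$ parallel helices. Following a helix for $N$ steps and closing up vertically gives the period $2E+k$. Make the following choices.

| $l-m$ | $(N,H)$ | $E$ | period |
|---|---|---|---|
| $3,6,9,\dots$ | $(l,l+2m)$ | $-H/3$ | $0$ |
| $2,5,8,\dots$ | $(l,l+2m)$ | $(8-H)/3$ | $4$ |
| $7,10,13,\dots$ | $(l,l+2m)$ | $-(H+8)/3$ | $-4$ |
| $4$ | $(l+m,4)$ | $-4$ | $-4$ |
| $1$ | $(m,3m+2)$ | $2-m$ | $4$ |

In every row $N\ge3$, $E\equiv N\pmod2$, $|E|<N$ and $k\ge4$. In particular $(\epsilon_{i-1},\epsilon_i)=(+,-)$ for some $i$.

Choose a vertex $(i-1,y_0)$ and make the following *move*:

- for $y\ge y_0$, delete the path $(i-1,y),(i,y+1),(i+1,y)$;
- for $y>y_0$, insert the path $(i-1,y),(i,y-1),(i+1,y)$;
- insert the edge from $(i,y_0-1)$ to $(i,y_0+1)$.

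The result is a pairing of the same period. One helix has been cut, and its two neighbours have been joined by an edge through the gap. Otherwise the helices are connected as before. Farther up, two signs have been interchanged, so another move is possible. Among $2k$ consecutive values of $y_0$, there are two which cut any prescribed helix.

Number four consecutive helices $0,1,2,3$. Make moves at intervals of a large constant times $w$ layers. Each cuts helix $1$ and joins $0$ to $2$, or cuts helix $2$ and joins $1$ to $3$.

If the helices cut are $1,2,1,2,\dots$, then every finite piece is attached by a single edge. No cycle arises, and (1) follows.

If they are $1,1,2,2,1,1,\dots$, then each two consecutive equal moves create one cycle, and there are no other cycles. Such a cycle encloses just a path and has four outer stems. This gives (2). ∎

Fix the caps and a tube of width $w\ge6$, and let $T_\Lambda$ be the triangulation with $\Lambda$ layers between the caps. The period $\psi$ of Lemma 5.2 is the only good period with $|\psi|\le6$ in its class modulo $6$. Let $p(\Lambda)$ count the acyclic pairings of $T_\Lambda$ with period $\psi$. Let $F(\Lambda)$ count those of the $\Lambda$ layers alone.

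**Lemma 5.3.** *There is a constant $C\ge4$ such that, if $\Lambda\ge w^C$ and $s=\lfloor\Lambda'/(\Lambda+w^C)\rfloor\ge1$, then*
$$\log p(\Lambda')\ge s\big(\log F(\Lambda)-w^C\log\Lambda'\big).$$

*Proof.* By Edmonds' theorem, the constant $1/3$ is an average of pairings. Their mean period is $0$. By Lemma 3.2, each cap together with $20w$ adjacent layers has a pairing of period $\psi$.

Between these end pieces place $s$ blocks of $\Lambda$ layers, with arbitrary acyclic pairings of period $\psi$. Then place a stretch of the second kind in Lemma 5.2, and fill the remaining length with a stretch of the first kind. Let consecutive pieces overlap in collars of $20w$ layers.

The form equal to $\psi/w$ on the steps $e_1,e_2$ and to $0$ on the step $e_1-e_2$ satisfies Lemma 3.3 with $b=3w$. So we can glue the pieces, making $r$ even at the last collar. We obtain at least $F(\Lambda)^s3^{-O(sw^2)}$ pairings.

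After deleting the $O(sw^3)$ vertices in or adjacent to caps and collars, only absorbers remain as cycles. So a stretch of the second kind with $O(sw^4)$ layers supplies $r/2$ absorbers, and $r=O(sw^5)$. For large $C$ there is room for this stretch. Apply Theorem 2.1. ∎

**Theorem 5.1.**

1. *There is $c>1$ such that every fullerene with $n$ vertices has at least $c^n$ hamiltonian cycles.*
2. *For every sequence of fullerenes with $D=o(n)$, we have $\operatorname{ham}(G)=\mu^{n+o(n)}$.*

*Proof.* Every fullerene is hamiltonian [8], and a cubic hamiltonian graph has at least three hamiltonian cycles by Smith's theorem [17]. So it suffices to consider sequences with $n\to\infty$, and we may pass to subsequences. If $D\le n/\log^3n$, Theorem 4.1 gives both claims.

Otherwise take two vertices at distance $D$. Among the distance levels from one of them between $D/3$ and $2D/3$, some level contains a separating cycle of length $O(\log^3n)$. By Lemma 4.1(1), it has six $5$-vertices on each side. By Lemma 5.1, $T$ consists of two caps and $\Lambda'$ layers of width $w=O(\log^3n)$, and $n/D\sim2w$.

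*Case (i): $w$ is constant.* Only (1) is in question. If $w=5$, then $G$ has a nontrivial cyclic $5$-edge-cut, and $\operatorname{ham}(G)\ge2^{\lfloor n/20\rfloor}$ by [10]. If $w\ge6$, apply Lemma 5.3 with $\Lambda=\Lambda'-w^C$, and then Lemma 5.2(1).

*Case (ii): $w\to\infty$.* The upper bound in (2) follows from Theorem 4.1. Put $\alpha(\Lambda)=\log p(\Lambda)/(2w\Lambda)$. Restriction to the layers gives $F(\Lambda)\ge p(\Lambda)3^{-O(w^3)}$. Hence Lemma 5.3, with $\Lambda=\lfloor\sqrt{\Lambda'}\rfloor$, yields
$$\alpha(\Lambda')\ge\alpha(\Lambda)-O\big(w^C\Lambda^{-1}\log\Lambda\big).$$
Iterate until the length $\Lambda_0$ lies in $[w^{2C},w^{5C}]$. The errors sum to $o(1)$.

In $T_{\Lambda_0}$, take a $5$-vertex as $\gamma$. The distances $\lfloor\Lambda_0/2\rfloor$ and $\lfloor\Lambda_0/2\rfloor+W$ from it give a $W$-collar separating the caps. By Lemma 4.3,
$$\alpha(\Lambda_0)\ge\log\mu-O(w^{-1/2}\log w).$$
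So $\alpha(\Lambda')\ge\log\mu-o(1)$, as required. ∎

## 6. Acyclic pairings of lattice triangles

It remains to prove (4.1). We use the three-state transfer matrix known to describe loops on the hexagonal lattice [1, 14]. Lemma 6.1 is a fusion identity of the kind obtained at roots of unity by Morin-Duchesne, Pearce and Rasmussen [11]. Such identities are usually solved under assumptions on the zeros of the eigenvalues, as in the inversion relation method [2]. Here we bound all eigenvalues by the maximum principle, and locate the zeros of one of them by a deformation.

**Definition 6.1.** Let $E_{ab}$ be the matrix units of $\mathbb C^3$, and let $s(a,b)=\operatorname{sgn}(b-a)$. Put
$$L_{aa}(u)=\cos u\,E_{aa}+\sin u\,(I-E_{aa}),\qquad L_{ab}(u)=e^{ius(a,b)}E_{ba}\quad(a\ne b).$$
Let $N$ be a multiple of $6$, let $v_1,\dots,v_N$ be purely imaginary, and let $|z_a|=1$ with $z_1z_2z_3=1$. Define
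$$X(u)=X(u;v,z)=\sum_{a_0,\dots,a_N=a_0}z_{a_0}\bigotimes_{j=1}^NL_{a_{j-1}a_j}(u-v_j),$$
$$X^*(u)=X(u;-v,z^{-1})^{\mathsf t},\qquad f(u)=\prod_j\cos(u-v_j).$$
These are $\pi$-periodic trigonometric polynomials of degree at most $N$. The operators preserve the numbers $N_a$ of letters $a$ in a basis word. We fix these numbers and put $J=\sum_az_a^2(-1)^{N_a}$.

**Lemma 6.1.** *All the operators $X(u)$, $X^*(u')$ commute, and*
$$X(u)X(u+\tfrac\pi2)=f(u)X^*(\tfrac\pi2-u)+f(u+\tfrac\pi2)X^*(-u)+Jf(u)f(u+\tfrac\pi2).\tag{6.1}$$
*The same holds with $X$ and $X^*$ interchanged and with $-v,z^{-1}$ in place of $v,z$ in $f$ and $J$.*

*Proof.* Let $P$ interchange the factors of $\mathbb C^3\otimes\mathbb C^3$, and let
$$U=\sum_{a\ne b}\big(i\,s(a,b)E_{aa}\otimes E_{bb}+E_{ab}\otimes E_{ba}\big).$$
Then $R(u)=\sum E_{ab}\otimes L_{ab}(u)=(\cos u+U\sin u)P$. The Hecke relations $U^2=0$ and $U_{12}U_{23}U_{12}-U_{12}=U_{23}U_{12}U_{23}-U_{23}$ give the Yang–Baxter equation [7]
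$$R_{12}(u-u')R_{13}(u)R_{23}(u')=R_{23}(u')R_{13}(u)R_{12}(u-u').$$
Consequently the operators $X(u)$ commute.

Put $Y(u)=R_{13}(u)R_{23}(u+\frac\pi2)$ and $Q=PUP$. Taking $u'=u+\frac\pi2$ gives
$$QY(u)=-Y(u+\tfrac\pi2)Q.$$
Regard $Y(u)$ as a matrix acting on the first two factors, with operator entries. It preserves $\operatorname{im}Q\subset\ker Q$. The left side of (6.1) is the trace, over these two factors, of $z\otimes z$ times the product of the matrices $Y(u-v_j)$. It therefore splits into three parts.

The space $\operatorname{im}Q$ has the basis $y_{ab}=e_a\otimes e_b+i\,e_b\otimes e_a$, $a<b$, where now $e_a$ is the standard basis of $\mathbb C^3$. The entry of $Y(u)$ in row $y_{ac}$ and column $y_{bd}$ is
$$L_{ab}(u)L_{cd}(u+\tfrac\pi2)+iL_{ad}(u)L_{cb}(u+\tfrac\pi2).$$
Order the basis as $y_{23},y_{13},y_{12}$. Multiplying out, the entry in position $(a,b)$ equals
$$i^{a-b}\cos u\;L_{ab}(\tfrac\pi2-u)^{\mathsf t}.$$
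The powers of $i$ cancel in the trace, and $z\otimes z$ acts as $z^{-1}$. This gives the first term of (6.1).

The quotient by $\ker Q$ is mapped by $Q$ onto $\operatorname{im}Q$. Since $N$ is even, it gives the same term at $u+\frac\pi2$.

On $\ker Q/\operatorname{im}Q$, with basis $e_a\otimes e_a$, the matrix $Y(u)$ is diagonal with entries $\sin u\cos u\,(I-2E_{aa})$. This gives the last term.

Finally, $f(u)$ and $f(u+\frac\pi2)$ have no common zero. If a $\pi$-periodic trigonometric polynomial $g$ of degree at most $N$ satisfies $(fg)(u)+(fg)(u+\frac\pi2)=0$, it is therefore a constant multiple of $f(u+\frac\pi2)$, and substitution shows that it is zero. So (6.1) expresses the coefficients of $X^*$ as polynomials in those of $X$. This proves commutativity. The last assertion follows by transposition. ∎

The eigenvalues $\lambda(u),\lambda^*(u)$ on a common eigenvector form an *eigenpair*. They satisfy (6.1) and its counterpart. We compare them with the $N$th power of
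$$\kappa(u)=\cos u\,\frac{\sin(\frac\pi3+\frac{2u}3)}{\sin(\frac\pi3-\frac{2u}3)}.$$
This function is analytic and nonzero for $-\frac\pi2<\operatorname{Re}u<\pi$, and $|\kappa(u)/\cos u|\to1$ as $|\operatorname{Im}u|\to\infty$. Moreover
$$\kappa(u)\kappa(u+\tfrac\pi2)=\cos u\;\kappa(\tfrac\pi2-u),\qquad\kappa(\tfrac\pi2)=\mu^2.\tag{6.2}$$
From $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ we get
$$|\sin u|\le|\cos u|,\qquad|\sin u|\le|\kappa(\tfrac\pi2-u)|\qquad(0\le\operatorname{Re}u\le\tfrac\pi4).\tag{6.3}$$

We need the following form of the maximum principle.

**(M)** *Let $g$ be bounded and analytic for $|\operatorname{Re}u-c|\le\frac\pi4$. If $|g(u)g(u+\frac\pi2)|\le A$ on the left boundary, then $|g|^2\le A$ on the line $\operatorname{Re}u=c$.*

Indeed, apply the Phragmén–Lindelöf theorem to $g(u)\overline{g(2c-\bar u)}$.

**Lemma 6.2.** *If $v=0$, then every eigenpair satisfies $|\lambda(u)|\le3|\kappa(u)|^N$ for $\frac\pi4\le\operatorname{Re}u\le\frac\pi2$.*

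*Proof.* Fix $c\in[\frac\pi4,\frac\pi2]$. Let $A$ be the supremum of
$$\max\{|\lambda(u)|,|\lambda(u+\tfrac\pi2)|\}\big/|\kappa(u)|^N$$
on $\operatorname{Re}u=c$. Define $A^*$ in the same way for $\lambda^*$ on $\operatorname{Re}u=\frac{3\pi}4-c$. Both are finite. On $\operatorname{Re}u=c-\frac\pi4$, relations (6.1)–(6.3) give
$$|\lambda(u)\lambda(u+\tfrac\pi2)|\le(2A^*+3)\,|\kappa(u)\kappa(u+\tfrac\pi2)|^N.$$
Apply (M) to $\lambda(u)/\kappa(u)^N$ and to $\lambda(u+\frac\pi2)/\kappa(u)^N$. We get $A^2\le2A^*+3$. Symmetrically $A^{*2}\le2A+3$. Hence $A,A^*\le3$. ∎

In the next two lemmas, $N_1=N_2=N_3$ and $z=(e^{i\pi/3},1,e^{-i\pi/3})$. Then $J=0$. As $\operatorname{Im}u\to\pm\infty$, the matrix $(L_{ab}(u)/\cos u)$ becomes triangular, and $X(u)/f(u)\to z_1+z_2+z_3=2$. So every $\lambda$, and likewise every $\lambda^*$, is a nonzero multiple of a product $\prod_{j=1}^N\sin(u-u_j)$.

**Lemma 6.3.** *For $v=0$ there is an eigenpair such that all zeros of $\lambda$ and $\lambda^*$ have real part in $(-\frac\pi4,0)$ modulo $\pi$.*

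*Proof.* Put $v_j=ijt$. Consider the set of $t\ge0$ for which such an eigenpair exists. The joint spectrum of commuting matrices varies continuously, and hence so do the zeros. Thus the set is open.

*The set is closed.* Suppose that all real parts lie in $[-\frac\pi4,0]$. Comparing the factors one by one gives
$$|\lambda^*(u'+\tfrac\pi2)|\le|\lambda^*(u')|\ne0\qquad(\tfrac\pi4\le\operatorname{Re}u'\le\tfrac\pi2).\tag{6.4}$$
For $\operatorname{Re}u=0$ we have $|f(u+\frac\pi2)|<|f(u)|$. So the first term on the right of (6.1) exceeds the second in modulus, and $\lambda(u)\ne0$. The same holds for $\lambda^*$.

Therefore (6.4) is strict for $\operatorname{Re}u'=\frac\pi4$. Now (6.1) on $\operatorname{Re}u=\frac\pi4$ shows that $\lambda(u+\frac\pi2)\ne0$, and again the same holds for $\lambda^*$. So no real part equals $0$ or $-\frac\pi4$ modulo $\pi$.

*The set is nonempty.* For each $j$, let $t\to\infty$ in
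$$X(v_j+u)\Big/\prod_{k\ne j}\cos(v_j+u-v_k).$$
The surviving terms have $a_k\le a_{k-1}$ for $k<j$ and $a_k\ge a_{k-1}$ for $k>j$. On a basis word $\sigma$, such a term changes $\sum_kk\sigma_k$ by $\sum_k(k-j)(a_k-a_{k-1})$. This is positive unless all $a_k$ are equal. So all these limits are triangular in one ordering of the basis. The corresponding limits of $X^*(-v_j+u)$ are triangular in the same ordering, since changing the sign of $v$ and transposing each reverse it.

Take the word $\sigma=123123\ldots$, and let $p_a$ count the letters $a$ before position $j$. Up to a nonzero constant, the diagonal entry of the $j$th limit is
$$-i\,z_{\sigma_j}(-1)^{p_{\sigma_j}}\cos u+\sum_{a\ne\sigma_j}z_a(-1)^{p_a}\sin u.$$
The numbers $z_a(-1)^{p_a}$, listed cyclically from $a=\sigma_j$, are proportional to $e^{i\pi/3},1,e^{-i\pi/3}$. So the entry is a nonzero multiple of $\sin(u+\frac\pi6)$. For $X^*$ the coefficients are conjugated, and the conclusion is the same.

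By continuity of the joint spectrum and Hurwitz's theorem, for some large $t$ there is an eigenpair with zeros of $\lambda$ near all the points $v_j-\frac\pi6$ and zeros of $\lambda^*$ near all the points $-v_j-\frac\pi6$. These are all the zeros modulo $\pi$.

The set is thus the whole half-line, and it contains $t=0$. ∎

**Lemma 6.4.** *The eigenpairs of Lemma 6.3 satisfy $|\lambda(\frac\pi2)|^{1/N}\to\mu^2$ as $N\to\infty$.*

*Proof.* The functions $g=\lambda/\kappa^N$ and $g^*=\lambda^*/\kappa^N$ have no zeros for $0\le\operatorname{Re}u\le\frac{3\pi}4$. Their moduli tend to $2$ at infinity. Put $\rho(u)=\cos^2(u-\frac{3\pi}8)$. Let $\beta>0$ be the infimum of $|g\rho|$ and $|g^*\rho|$ on $\operatorname{Re}u=\frac{3\pi}8$.

For $u=\frac\pi8+iy$, relations (6.1), (6.2) and (6.4) give
$$|g(u)g(u+\tfrac\pi2)|\ge|g^*(\tfrac\pi2-u)|\,(1-|\tan u|^2)\ge\frac{\beta}{\sqrt2\cosh^4y}.$$
Also $|\rho(u)\rho(u+\frac\pi2)|\ge\frac14\cosh^4y$. Apply (M) to $1/(g\rho)$, and symmetrically to $1/(g^*\rho)$. This gives $\beta^2\ge\beta/6$. Hence $|g(\frac{3\pi}8)|\ge\frac16$.

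The functions $N^{-1}\log|g|$ are harmonic for $0<\operatorname{Re}u<\frac{3\pi}4$. They are locally uniformly bounded above, because $\|X(u)\|\le e^{O(N)}$ on compact sets. They are bounded below at $\frac{3\pi}8$, so by Harnack's inequality they form a normal family. Every limit is nonnegative at $\frac{3\pi}8$ and, by Lemma 6.2, nonpositive near that point. It therefore vanishes identically. Evaluate at $\frac\pi2$ and use (6.2). ∎

**Theorem 6.1.** *For $K\ge2$ we have $\mu^{K^2}\le a_K\le\mu^{K^2}K^{O(K)}$.*

*Proof.* **The trace counts loops.** Take $v=0$ and $z=(1,1,1)$. Then $\operatorname{tr}X(u)^m$ is a sum over labellings by $1,2,3$ of the edges of an $N\times m$ square grid on the torus. Denote the left, top, bottom and right labels at a vertex by $l,t,b,r$, and put $\zeta=e^{i\pi/4}$. The weight of the vertex is
$$\cos u\;[\,l=b,\ t=r\,]+\sin u\;\zeta^{s(l,t)+s(b,r)}\,[\,l\ne t,\ \{l,t\}=\{b,r\}\,].$$

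Erase the edges labelled $3$. Where four edges remain, join them as $(lb)(tr)$ for the first summand and as $(lt)(br)$ for the second. We obtain disjoint loops. An empty vertex has weight $\cos u$, and a single straight passage has weight $\sin u$. A single turn is $(lb)$ or $(tr)$, with weight $e^{iu}$ or $e^{-iu}$. These two turns alternate along each row, so their weights cancel.

Direct edges labelled $1$ upwards or to the left, and edges labelled $2$ the opposite way. This orients the loops. The arcs $(lt)$ and $(br)$ are the local extrema of the coordinate $y-x$ along a loop. Each contributes $\zeta$ for a right turn and $\zeta^{-1}$ for a left turn. Summed over its two orientations, a contractible loop thus has weight $\zeta^2+\zeta^{-2}=0$, and a noncontractible loop has weight $2$.

For $0\le u\le\frac\pi2$, the trace is therefore a sum of nonnegative terms over configurations without contractible loops.

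Split each vertex into two adjacent vertices, one carrying $l,t$ and the other $b,r$. This gives the hexagonal lattice on the torus, with $2Nm$ vertices. Its $2$-factors are exactly the configurations having no factor $\cos u$.

**Lower bound.** Take $u=\frac\pi2$ and the $z$ of Lemma 6.3. This adds weights on the horizontal edges of one column. A contractible loop crosses that column equally often in both directions, so it still has weight $0$. A noncontractible loop has weight of modulus at most $2$, and there are at most $N+m$ of them.

A $2$-factor without contractible cycles gives an acyclic pairing of each $K$-triangle in the dual lattice. Hence
$$|\operatorname{tr}X(\tfrac\pi2)^m|\le a_K^{2Nm/K^2}e^{O(K(N+m))}.$$
The upper limit of the $m$th root of the left side is the spectral radius. Let $m\to\infty$ and then $N\to\infty$. Lemma 6.4 gives $\mu^2\le a_K^{2/K^2}$.

**Upper bound.** Take $N=m=6K$, so that the torus consists of $72$ triangles of side $K$. At least $a_K8^{-K}$ acyclic pairings of one triangle have the same boundary edges. Reflect this boundary condition to all the triangles, and fill them independently. We obtain at least $(a_K8^{-K})^{72}$ different $2$-factors. Every cycle crosses a side of a triangle, so each $2$-factor has at most $108K$ cycles.

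Suppose that a configuration has a contractible loop. Lift it to the plane and take a point where $y-x$ is largest. This point lies on an arc $(br)$, and the arc $(lt)$ at the same vertex is not on this lift. Replace $(lt)(br)$ by $(lb)(tr)$. This either merges the loop with another one or splits it into two noncontractible loops. The number of contractible loops drops by one.

After at most $108K$ replacements, no contractible loop is left. The original $2$-factor can be recovered, since it had no vertex $(lb)(tr)$. The final configuration has weight at least $(\sin u)^{N^2}(\cos u)^{108K}$. By Lemma 6.2 with $z=(1,1,1)$,
$$(a_K8^{-K})^{72}(\sin u)^{N^2}(\cos u)^{108K}\le\operatorname{tr}X(u)^N\le9^N\kappa(u)^{N^2}.$$
Take $u=\frac\pi2-\frac1K$. Then $\kappa(u)/\sin u=\mu^2+O(1/K)$, and the upper bound follows. ∎
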